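\documentclass[letterpaper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\DD}{\Delta_{\mathrm d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ls}{\lesssim}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\bnm}[1]{\big\Vert#1\big\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Two-Component Continuum Limit for Discrete NLS}
\author{Claude}
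\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ouyang's theorem that the cubic discrete NLS, with $L^2$ data carried by the frequencies $0$ and $\pi$, converges to a coupled system of cubic NLS. An elementary induction over frequency scales replaces the bilinear estimates and the almost conservation law of the original proof, and Gr\"onwall's inequality replaces its compactness argument.
\end{abstract}

\keywords{discrete NLS, continuum limit, low regularity, Strichartz estimate}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lattice equation with small, slowly modulated data is expected to follow a partial differential equation for a long time. For rough data this is delicate, because the solution may reach wavelengths at which the lattice and the continuum disperse differently.

We study this question for the cubic discrete nonlinear Schr\"odinger equation
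\begin{equation}\label{DNLS}\tag{DNLS}
\ui\partial_\tau u=-\DD u+\CC[u],\qquad
(\DD u)_n:=u_{n+1}-2u_n+u_{n-1},\quad \CC[u]_n:=\pm2|u_n|^2u_n,
\end{equation}
where $n\in\Z$ and either sign is allowed. The symbol $2\cos\theta-2$ of $\DD$ has critical points at $0$ and $\pi$, and inflection points at $\pm\frac\pi2$. Consider data of amplitude $h\ll1$ that modulate both critical frequencies on the length scale $h^{-1}$. Ouyang \cite{O} showed that, on the time scale $\tau=h^{-2}t$, the two envelopes obey
\begin{equation}\label{NLS}\tag{NLS}
\begin{aligned}
\ui\partial_t\psi&=-\Delta\psi\pm2\big(|\psi|^2+2|\phi|^2\big)\psi,\\
\ui\partial_t\phi&=\Delta\phi\pm2\big(|\phi|^2+2|\psi|^2\big)\phi,
\end{aligned}
\end{equation}
even when they are only in $L^2(\R)$. The purpose of this paper is to give a simpler proof.

\subsection{Problem Formulation}

We keep the setting of \cite{O}, which is modeled on \cite{KOVW}.

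\subsubsection{Sampling}
Fix $\psi_0,\phi_0\in L^2(\R)$ and $0<\gamma<1$. Fix also a smooth even function $\varphi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$. For $0<h\le h_0:=2^{-1/\gamma}$, the lattice data are
\begin{equation}\label{data}
u_n(0)=h[P_{\le N}\psi_0](hn)+(-1)^nh[P_{\le N}\phi_0](hn),\qquad 2N:=h^{-1+\gamma}.
\end{equation}

To compare $u$ with $(\psi,\phi)$ on the lattice at later times, we need a way to sample $L^2$ functions. By a \emph{sampling rule} we mean a family of linear maps $\Sigma_h:L^2(\R)\to\ell^2(\Z)$ such that the norms of $h^{1/2}\Sigma_h$ are bounded uniformly in $h$, and
\[
h^{\frac12}\bnm{[\Sigma_hf]_n-f(hn)}_{\ell^2_n}\to0\quad\text{as }h\to0,\qquad\text{whenever }\widehat f\in C_c^\infty(\R).
\]
Examples are the rule $[P_{\le N}f](hn)$ used in \eqref{data}, the same rule with a sharp cutoff to $|\xi|\le\pi/h$, and the cell averages $h^{-1}\int_{hn}^{hn+h}f$.

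\subsubsection{Reconstruction}
The envelopes $\psi^h,\phi^h$ of the lattice solution are read off from the two halves of the frequency circle. Their Fourier transforms vanish for $|h\xi|\ge\frac\pi2$, and
\begin{equation}\label{recon}
\widehat{\psi^h}(t,\xi):=\widehat u(h^{-2}t,h\xi),\qquad
\widehat{\phi^h}(t,\xi):=e^{4\ui h^{-2}t}\,\widehat u(h^{-2}t,h\xi+\pi)\qquad\text{for }|h\xi|<\tfrac\pi2 .
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{main}
Let $(\psi,\phi)\in C_tL^2_x\cap L^6_{t,\mathrm{loc}}L^6_x$ be the global solution of \eqref{NLS} with data $\psi_0,\phi_0\in L^2(\R)$. Let $u\in C(\R;\ell^2)$ solve \eqref{DNLS} with data \eqref{data}, and define $\psi^h,\phi^h$ by \eqref{recon}. Then for every $T>0$, as $h\to0$,
\begin{equation}\label{limit}
\psi^h\to\psi\quad\text{and}\quad\phi^h\to\phi\qquad\text{in }C([-T,T];L^2(\R)),
\end{equation}
and, for every sampling rule $\Sigma_h$,
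\begin{equation}\label{longwave}
\sup_{|t|\le T}h^{\frac12}\Big\Vert h^{-1}u_n(h^{-2}t)-[\Sigma_h\psi(t)]_n-e^{-4\ui h^{-2}t}(-1)^n[\Sigma_h\phi(t)]_n\Big\Vert_{\ell^2_n}\to0 .
\end{equation}
If $\psi_0,\phi_0\in H^r(\R)$ for some $r>\frac12$, then \eqref{longwave} also holds with the point values $[\Sigma_hf]_n=f(hn)$.
\end{theorem}

\begin{remark}
We comment on the statement.
\begin{enumerate}
\item This is \cite[Theorem 1.1]{O}. It covers both signs, every $\gamma\in(0,1)$, every $T$, and $L^2$ data of any size.
\item In \cite{O}, the long-wave limit \eqref{longwave} is written with $\psi(t,hn)$ and $\phi(t,hn)$ for all $L^2$ data. These values are not defined in general, and the literal statement can fail even when they are. Indeed, take $\phi_0=0$ and $\psi_0(x)=\sum_{j\ge1}\eta(2^j(x-j))$, where $\eta\in C_c^\infty((-\frac12,\frac12))$ and $\eta(0)=1$. Then $\psi_0\in C^\infty\cap L^2$, but $(\psi_0(hn))_n\notin\ell^2$ whenever $h^{-1}$ is an integer. So the point values must be interpreted through a sampling rule, and the theorem allows any rule. Koch and Liu \cite[Remark 1.3]{KL} raise the same issue for the FPU system, and use a mollifier.
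\end{enumerate}
\end{remark}

\subsection{Method}

For data in the energy space, the continuum limit of \eqref{DNLS} was proved in a weak topology by Kirkpatrick, Lenzmann and Staffilani \cite{KLS}, and in $L^2$ by Hong and Yang \cite{HY}. For $L^2$ data the obstacle is that the inflection points destroy the uniformity in $h$ of the Strichartz estimates. Ignat and Zuazua \cite{IZ} restored uniformity by modifying the scheme, for instance by Fourier filtering; see \cite{Choi} for a recent use of this idea. For the unmodified equation, one must show that very little mass reaches the inflection points. Killip, Ouyang, Visan and Wu \cite{KOVW} did so for the integrable Ablowitz--Ladik system by means of a higher conservation law.

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{O}. It derives an almost conservation law from a bilinear Strichartz estimate and a Littlewood--Paley analysis, and couples it to two families of lattice Strichartz estimates in a bootstrap. It then proves equicontinuity in space, equicontinuity in time and tightness, and identifies the subsequential limits.

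Our proof uses none of this except one linear Strichartz estimate, which we prove. It is organized around the single quantity
\begin{equation}\label{A}
A(\tau):=\int_0^\tau\nm{u(\sigma)}_{\ell^\infty}^2\,\ud\sigma ,
\end{equation}
and has three steps.
\begin{enumerate}
\item The data have frequencies within $h^\gamma$ of the group $\pi\Z$, and a cubic interaction multiplies this distance by a bounded factor. Reaching the inflection points therefore takes $k\simeq\gamma\log\frac1h$ interactions, which costs a factor $(CA)^k/k!$. While $A$ is bounded, this is smaller than any power of $h$ (Section~\ref{S:freq}).
\item On the other frequencies the linear estimate is uniform in $h$. The pigeonhole principle then bounds $A(h^{-2}T)$ (Section~\ref{S:bound}).
\item A bound on $A$ allows us to compare $(\psi^h,\phi^h)$ directly with $P_{\le N}(\psi,\phi)$ by Gr\"onwall's inequality (Section~\ref{S:conv}).
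\end{enumerate}

The first step is the main point. It is a form of persistence of regularity, and the way it gains $1/k!$ is borrowed from propagation bounds for lattice systems \cite{LR,MPPT}, with frequency scales in place of lattice sites. The linear estimate in the second step is a weak form of those in \cite{IZ,KOVW}. The use of a time-averaged $\ell^\infty$ bound and Gr\"onwall's inequality follows \cite{HY}. The removal of the oscillating cubic terms by nonresonance in time is from \cite{KOVW,O}. No result of these papers is assumed.

\section{Preliminaries}

\subsection{Notation and Convention}

We use $\widehat f(\xi)=\int f(x)e^{-\ui x\xi}\,\ud x$ on $\R$ and $\widehat a(\theta)=\sum_na_ne^{-\ui n\theta}$ on $\Z$. Implicit constants may depend on $\varphi$, but never on $h$. For $\lambda>0$, let $Q_\lambda$ be the orthogonal projection in $\ell^2$ onto the frequencies with $\dist(\theta,\pi\Z)>\lambda$.

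Pairs of functions are written in bold: $\bq=(\psi,\phi)$, $\bq_0=(\psi_0,\phi_0)$ and $\bq^h=(\psi^h,\phi^h)$. We set $\nm{(f,g)}_{L^2}^2=\nm f_{L^2}^2+\nm g_{L^2}^2$ and $M:=\nm{\bq_0}_{L^2}$. For $\bff=(f,g)$, let
\[
F(\bff):=\pm2\big((|f|^2+2|g|^2)f,\ (|g|^2+2|f|^2)g\big),\qquad R(\bff):=\pm2\big(g^2\bar f,\ f^2\bar g\big).
\]
With $\omega_h(\xi):=h^{-2}(2-2\cos h\xi)$, we define three commuting unitary groups on pairs by their symbols:
\[
S(t):\ \diag\big(e^{-\ui t\xi^2},e^{\ui t\xi^2}\big),\qquad
S_h(t):\ \diag\big(e^{-\ui t\omega_h},e^{\ui t\omega_h}\big),\qquad
D_h(t):\ \diag\big(e^{-8\ui h^{-2}t},e^{8\ui h^{-2}t}\big).
\]
We will also use the elementary inequality
\begin{equation}\label{lip}
\nm{\CC[a]-\CC[b]}_{\ell^2}\le3\big(\nm a_{\ell^\infty}^2+\nm b_{\ell^\infty}^2\big)\nm{a-b}_{\ell^2}.
\end{equation}

\subsection{Passage Between the Lattice and the Line}

Let $B_h$ be the space of $L^2$ pairs with Fourier support in $|\xi|\le\frac{\pi}{2h}$. For $\bff=(f,g)\in B_h$, put
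\[
(J_t\bff)_n:=hf(hn)+e^{-4\ui h^{-2}t}(-1)^nh\,g(hn).
\]

\begin{lemma}\label{L:J}
The map $J_t:B_h\to\ell^2$ is a bijection, and
\begin{gather}
\nm{J_t\bff}_{\ell^2}=h^{\frac12}\nm{\bff}_{L^2},\label{iso}\\
e^{\ui h^{-2}(t-s)\DD}J_s=J_tS_h(t-s).\label{lin}
\end{gather}
If $\bff$ has Fourier support in $|\xi|\le2N$, then
\begin{equation}\label{cubic}
\CC[J_t\bff]=h^2J_t\big[F(\bff)+D_h(t)R(\bff)\big].
\end{equation}
\end{lemma}

\begin{proof}
Fourier inversion gives $hf(hn)=\int_{-\pi/2}^{\pi/2}\widehat f(\theta/h)e^{\ui n\theta}\frac{\ud\theta}{2\pi}$, and likewise for $g$. Hence
\begin{equation}\label{Jhat}
\widehat{J_t\bff}(h\xi)=\widehat f(\xi),\qquad
\widehat{J_t\bff}(h\xi+\pi)=e^{-4\ui h^{-2}t}\,\widehat g(\xi)\qquad\text{for }|h\xi|<\tfrac\pi2 .
\end{equation}
These two arcs partition the circle up to their endpoints, so $J_t$ is a bijection and \eqref{iso} holds. The symbol of $h^{-2}\DD$ equals $-\omega_h(\xi)$ at $h\xi$ and $\omega_h(\xi)-4h^{-2}$ at $h\xi+\pi$, which gives \eqref{lin}. Finally, for $|\zeta|=1$,
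\[
|f+\zeta g|^2(f+\zeta g)=\big[(|f|^2+2|g|^2)f+\zeta^2g^2\bar f\,\big]+\zeta\big[(|g|^2+2|f|^2)g+\bar\zeta^2f^2\bar g\,\big].
\]
Take $\zeta=e^{-4\ui h^{-2}t}(-1)^n$. The cubic terms are in $L^2$ and have Fourier support in $|\xi|\le6N$. Since $6Nh=3h^\gamma<\frac\pi2$, they lie in $B_h$, and \eqref{cubic} follows.
\end{proof}

In view of \eqref{Jhat}, the definitions \eqref{data} and \eqref{recon} say that
\begin{equation}\label{dict}
u(0)=J_0P_{\le N}\bq_0,\qquad u(h^{-2}t)=J_t\bq^h(t),\qquad\text{and}\qquad Q_\lambda u(0)=0\quad\text{for }\lambda\ge h^\gamma .
\end{equation}

\subsection{Strichartz Estimates}

On the line we use the classical bound \cite[Theorem 2.3]{Tao}
\begin{equation}\label{str}
\nm{S(t)\bff}_{L^6_{t,x}}+\nm{S(t)\bff}_{L^4_tL^\infty_x}\ls\nm{\bff}_{L^2}.
\end{equation}
On the lattice we need only the following.

\begin{lemma}\label{L:str}
There is an absolute constant $C_1$ such that, if $w\in C^1(I;\ell^2)$ solves $\ui\partial_\tau w=-\DD w+G$ on a compact interval $I$, then
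\[
\nm w_{L^2(I;\ell^\infty)}\le C_1|I|^{\frac14}\big(\nm w_{L^\infty(I;\ell^2)}+\nm G_{L^1(I;\ell^2)}\big)+|I|^{\frac12}\nm{Q_1w}_{L^\infty(I;\ell^2)} .
\]
\end{lemma}

\begin{proof}
The last term bounds $Q_1w$, because $\nm\cdot_{\ell^\infty}\le\nm\cdot_{\ell^2}$. It remains to treat $\Pi w$, where $\Pi:=1-Q_1$.

The convolution kernel of $e^{\ui\tau\DD}\Pi$ is $\int e^{\ui\Phi(\theta)}\frac{\ud\theta}{2\pi}$ with $\Phi(\theta)=n\theta+\tau(2\cos\theta-2)$, integrated over the arcs $|\theta|\le1$ and $|\theta-\pi|\le1$. There $|\Phi''|\ge|\tau|$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that $|\int e^{\ui\Phi}|\le8\mu^{-1/2}$ on any interval where $\Phi$ is real and smooth with $|\Phi''|\ge\mu$. Thus $\nm{e^{\ui\tau\DD}\Pi}_{\ell^1\to\ell^\infty}\ls|\tau|^{-1/2}$. Expanding the square and using Young's inequality, we get
\[
\Big\Vert\int_Ie^{-\ui\tau\DD}\Pi g(\tau)\,\ud\tau\Big\Vert_{\ell^2}^2
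\ls\int_I\!\int_I\frac{\nm{g(\tau)}_{\ell^1}\nm{g(\sigma)}_{\ell^1}}{|\tau-\sigma|^{1/2}}\,\ud\sigma\,\ud\tau
\ls|I|^{\frac12}\nm g_{L^2(I;\ell^1)}^2 .
\]
By duality, $\nm{e^{\ui\tau\DD}\Pi a}_{L^2(I;\ell^\infty)}\ls|I|^{1/4}\nm a_{\ell^2}$. Duhamel's formula and Minkowski's inequality finish the proof.
\end{proof}

\section{Mass Conservation and Well-posedness}

By \eqref{lip}, equation \eqref{DNLS} is an ODE in $\ell^2$ with a locally Lipschitz right-hand side. It conserves $\nm u_{\ell^2}$, because $\DD$ is self-adjoint and $\bar u_n\CC[u]_n$ is real. So the solution is unique and global, and \eqref{iso} and \eqref{dict} give
\begin{equation}\label{mass}
\nm{u(\tau)}_{\ell^2}\le Mh^{\frac12}\qquad\text{for all }\tau\in\R .
\end{equation}

As usual, \eqref{NLS} is understood in the integral form
\begin{equation}\label{duh}
\bq(t)=S(t)\bq_0-\ui\int_0^tS(t-s)F(\bq(s))\,\ud s .
\end{equation}
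We recall its standard theory, which goes back to Tsutsumi \cite{Tsu}.

\begin{proposition}\label{P:wp}
Equation \eqref{duh} has a unique global solution $\bq\in C_tL^2_x\cap L^6_{t,\mathrm{loc}}L^6_x$, and $\bq\in L^2_{t,\mathrm{loc}}L^\infty_x$. If $\bq_0\in H^r$ with $r>\frac12$, then $\bq\in C_tH^r_x$.
\end{proposition}

\begin{proof}
On a time interval of length $\delta$ we have $\nm{F(\bq)}_{L^1_tL^2_x}\ls\delta^{1/2}\nm\bq_{L^6_{t,x}}^3$, with a matching bound for differences. By \eqref{str} and Minkowski's inequality, contraction in $L^6_{t,x}$ gives a unique local solution, for a time depending only on $M$, and this solution lies in $L^4_tL^\infty_x$. The function $S(-t)\bq(t)$ is absolutely continuous in $L^2$, and $\partial_t\nm{S(-t)\bq}_{L^2}^2=2\operatorname{Im}\langle F(\bq),\bq\rangle=0$. So the solution is global.

For the last claim, use $\nm{fg}_{H^r}\ls_r\nm f_{L^\infty}\nm g_{H^r}+\nm f_{H^r}\nm g_{L^\infty}$ from \cite[Lemma A.8]{Tao}. It gives a local solution in $C_tH^r_x$, which equals $\bq$ by uniqueness. It also gives $\nm{F(\bq)}_{H^r}\ls_r\nm\bq_{L^\infty}^2\nm\bq_{H^r}$, so the $H^r$ norm stays finite by Gr\"onwall's inequality.
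\end{proof}

\section{Propagation in Frequency}\label{S:freq}

We now show that, as long as the quantity $A$ from \eqref{A} is bounded, almost no mass comes near the inflection points.

\begin{proposition}\label{P:tail}
Let $\Lambda:=6^{1/\gamma}$. There is a constant $C_2$, depending only on $\varphi$, such that
\[
\nm{Q_1u(\tau)}_{\ell^2}\le\Lambda e^{\Lambda C_2A(\tau)}Mh^{\frac32}\qquad\text{for all }\tau\ge0 .
\]
\end{proposition}

\begin{proof}
We first claim that, for all $a\in\ell^2$ and $\lambda>0$,
\begin{equation}\label{step}
\nm{Q_{6\lambda}\CC[a]}_{\ell^2}\le C_2\nm a_{\ell^\infty}^2\nm{Q_\lambda a}_{\ell^2}.
\end{equation}
We may assume that $6\lambda<\frac\pi2$, since otherwise $Q_{6\lambda}=0$. Define $b$ by $\widehat b=\chi\widehat a$, where $\chi(\theta):=\sum_{j\in\Z}\varphi\big(\frac{\theta-\pi j}\lambda\big)$. The bumps in this sum have disjoint supports, so $0\le\chi\le1$, and $\chi=1$ where $\dist(\theta,\pi\Z)\le\lambda$. The convolution kernel of this multiplier is $(1+(-1)^n)\lambda\check\varphi(\lambda n)$. It is bounded in $\ell^1$ uniformly in $\lambda$, because $\check\varphi$ is a Schwartz function. Therefore
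\[
\nm{a-b}_{\ell^2}\le\nm{Q_\lambda a}_{\ell^2}\qquad\text{and}\qquad\nm b_{\ell^\infty}\ls\nm a_{\ell^\infty}.
\]
The frequencies of $b$ and $\bar b$ lie in $\pi\Z+[-2\lambda,2\lambda]$, so those of $\CC[b]$ lie in $\pi\Z+[-6\lambda,6\lambda]$. Hence $Q_{6\lambda}\CC[a]=Q_{6\lambda}(\CC[a]-\CC[b])$, and \eqref{step} follows from \eqref{lip}.

Now let $E_k(\tau):=\nm{Q_{6^kh^\gamma}u(\tau)}_{\ell^2}$ for integers $k\ge0$. We have $E_k(0)=0$ by \eqref{dict}, and the projections commute with the unitary group $e^{\ui\tau\DD}$. So Duhamel's formula and \eqref{step} give
\[
E_{k+1}(\tau)\le C_2\int_0^\tau A'(\sigma)E_k(\sigma)\,\ud\sigma .
\]
Since $E_0\le Mh^{1/2}$ by \eqref{mass}, induction yields
\[
E_k(\tau)\le\frac{(C_2A(\tau))^k}{k!}Mh^{\frac12}\le\Lambda^{-k}e^{\Lambda C_2A(\tau)}Mh^{\frac12}.
\]
Take the largest $k$ with $6^kh^\gamma\le1$. Then $\nm{Q_1u(\tau)}_{\ell^2}\le E_k(\tau)$. Also $6^{k+1}h^\gamma>1$, which means $\Lambda^{-k}<\Lambda h$.
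\end{proof}

\section{A Uniform Spacetime Bound}\label{S:bound}

\begin{proposition}\label{P:A}
For each $T>0$ there is an integer $m=m(M,T)$ such that $A(h^{-2}T)<m$ for all sufficiently small $h$.
\end{proposition}

\begin{proof}
Choose $m\ge1$ with $3C_1M(T/m)^{1/4}\le\frac12$, and suppose that $A(h^{-2}T)\ge m$. Since $A$ is continuous and nondecreasing, there are times $0=\tau_0<\dots<\tau_m\le h^{-2}T$ with $A(\tau_j)=j$. Let $I$ be the shortest of the intervals $[\tau_{j-1},\tau_j]$. Then $A\le m$ on $I$, and by \eqref{mass},
\[
|I|\le h^{-2}T/m,\qquad\nm u_{L^2(I;\ell^\infty)}=1,\qquad\nm{\CC[u]}_{L^1(I;\ell^2)}\le2Mh^{\frac12}.
\]
Lemma~\ref{L:str} and Proposition~\ref{P:tail} now give
\[
1\le3C_1|I|^{\frac14}Mh^{\frac12}+|I|^{\frac12}\Lambda e^{\Lambda C_2m}Mh^{\frac32}
\le\tfrac12+T^{\frac12}\Lambda e^{\Lambda C_2m}Mh^{\frac12}.
\]
As $m$ does not depend on $h$, this is false for small $h$.
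\end{proof}

\section{Convergence of the Flows}\label{S:conv}

Put $\bv^h:=P_{\le N}\bq$. The operators $P_{\le N}$ are convolutions with an approximate identity, and $N\to\infty$ as $h\to0$. Hence
\begin{equation}\label{approx}
\bv^h\to\bq\quad\text{in }C_tL^2_x\cap L^6_{t,x}\text{ on bounded time intervals},\qquad
\nm{\bv^h(t)}_{L^\infty}\ls\nm{\bq(t)}_{L^\infty}.
\end{equation}
We first check that $\bv^h$ nearly solves the lattice equation, transferred to the line by Lemma~\ref{L:J}.

\begin{lemma}\label{L:cons}
As $h\to0$, the residual
\[
\rho_h(t):=\bv^h(t)-S_h(t)\bv^h(0)+\ui\int_0^tS_h(t-s)\big[F(\bv^h(s))+D_h(s)R(\bv^h(s))\big]\,\ud s
\]
tends to zero in $C([0,T];L^2)$.
\end{lemma}

\begin{proof}
By \eqref{approx} and H\"older's inequality, $F(\bv^h)\to F(\bq)$ and $R(\bv^h)\to R(\bq)$ in $L^2([0,T]\times\R)$, and hence in $L^1([0,T];L^2)$. Since $S_h$ and $D_h$ are unitary, we may replace $\bv^h$ by $\bq$ throughout $\rho_h$, with an error that tends to zero in $C([0,T];L^2)$.

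Next, let $\varepsilon_h(\bff):=\sup_{0\le t\le T}\nm{(S_h(t)-S(t))\bff}_{L^2}\le2\nm\bff_{L^2}$. Since $\omega_h(\xi)\to\xi^2$ pointwise,
\[
\varepsilon_h(\bff)^2\le\int_\R\min\big\{2,\,T|\omega_h(\xi)-\xi^2|\big\}^2\,|\widehat\bff(\xi)|^2\,\tfrac{\ud\xi}{2\pi}\to0\qquad\text{for each }\bff\in L^2 .
\]
Replacing $S_h$ by $S$ thus causes a further error of at most
\[
\varepsilon_h(\bq_0)+\int_0^T\big[\varepsilon_h\big(F(\bq(s))\big)+\varepsilon_h\big(R(\bq(s))\big)\big]\,\ud s ,
\]
which tends to zero by dominated convergence.

By \eqref{duh}, all that is left is $\ui S(t)\int_0^tD_h(s)\mathbf g(s)\,\ud s$, where $\mathbf g(s):=S(-s)R(\bq(s))$ belongs to $L^1([0,T];L^2)$ and does not depend on $h$. This tends to zero uniformly in $t$ by the Riemann--Lebesgue argument: the integral is $O(h^2)$ for step functions, and these are dense in $L^1([0,T];L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
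By \eqref{lin} and \eqref{dict}, Duhamel's formula for \eqref{DNLS} reads
\[
\bq^h(t)=S_h(t)\bv^h(0)-\ui h^{-2}\int_0^tS_h(t-s)J_s^{-1}\CC\big[J_s\bq^h(s)\big]\,\ud s .
\]
By \eqref{cubic}, the function $\bv^h$ satisfies the same equation with $\rho_h(t)$ added to the right-hand side. Subtracting, and using \eqref{lip} and \eqref{iso}, we find for $0\le t\le T$ that
\[
\nm{\bq^h(t)-\bv^h(t)}_{L^2}\le\nm{\rho_h(t)}_{L^2}+\int_0^t\alpha_h(s)\nm{\bq^h(s)-\bv^h(s)}_{L^2}\,\ud s ,
\]
where $\alpha_h(s):=3h^{-2}\big(\nm{u(h^{-2}s)}_{\ell^\infty}^2+\nm{J_s\bv^h(s)}_{\ell^\infty}^2\big)$. By \eqref{approx},
\[
\int_0^T\alpha_h(s)\,\ud s\ls A(h^{-2}T)+\nm\bq_{L^2([0,T];L^\infty)}^2 ,
\]
which stays bounded as $h\to0$ by Propositions~\ref{P:A} and~\ref{P:wp}. Gr\"onwall's inequality and Lemma~\ref{L:cons} show that $\bq^h-\bv^h\to0$ in $C([0,T];L^2)$. Reversing time and conjugating $u$, $\bq$ and $\bq^h$ gives the same problem with data $\overline{\bq_0}$. Therefore
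\begin{equation}\label{final}
\sup_{|t|\le T}\nm{\bq^h(t)-\bv^h(t)}_{L^2}\to0 .
\end{equation}
Together with \eqref{approx}, this proves \eqref{limit}. By \eqref{iso} and \eqref{dict}, the limit \eqref{final} is exactly \eqref{longwave} for the rule $[P_{\le N}f](hn)$.

It remains to change the rule. Let $X=L^2$ if $\Sigma_h$ is a sampling rule, and let $X=H^r$ if $\Sigma_h$ is point evaluation. In both cases $h^{1/2}\Sigma_h:X\to\ell^2$ is bounded uniformly in $h$. For point evaluation, this follows from the Poisson formula $\sum_nhf(hn)e^{-\ui nh\xi}=\sum_j\widehat f(\xi+2\pi j/h)$ and Cauchy--Schwarz, since $\sum_j(1+|\xi+2\pi j/h|)^{-2r}\ls_r1$. The operators
\[
f\mapsto h^{\frac12}\big([\Sigma_hf]_n-[P_{\le N}f](hn)\big)_{n\in\Z}
\]
are thus uniformly bounded from $X$ to $\ell^2$, and they tend to zero on the dense set where $\widehat f\in C_c^\infty$. So they tend to zero uniformly on compact subsets of $X$. The orbits $\psi([-T,T])$ and $\phi([-T,T])$ are compact in $X$ by Proposition~\ref{P:wp}, and \eqref{longwave} follows.
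\end{proof}

\end{document}
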